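\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\cR}{\mathcal R}\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\w}{\omega}\newcommand{\e}{\varepsilon}
\newcommand{\Lc}{\Lambda_{\rm c}}\newcommand{\Lm}{\Lambda_{\rm m}}
\newcommand{\bn}{\mathbf n}\newcommand{\bm}{\mathbf m}
\newcommand{\tri}{\hfill$\triangle$}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\ri}{ri}

\title{Variational formulas for polymer and percolation models\\ under optimal hypotheses}
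\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgiou, Rassoul-Agha and Sepp\"al\"ainen expressed the limiting free energy of a directed polymer, and the time constant of last-passage percolation, as an infimum over cocycles and as a supremum over invariant measures. Their formulas were proved under a joint mixing and moment hypothesis on the potential. We determine how much of it is needed. For i.i.d.\ real vertex weights in dimension $d\ge2$ none is: the formulas hold for every weight distribution, every finite set of steps and every temperature. In a general ergodic environment the two formulas agree, and give the point-to-point limit, as soon as the negative part of the potential is integrable. They give the almost sure point-to-level limit if the negative part lies in the Lorentz space $L^{d,1}$, and no weaker tail condition suffices. In these results nothing is assumed about the positive part.
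\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The free energy of a random path in a random medium can be computed in very few cases. Variational formulas are the main general description of it. For polymers and last-passage percolation, two such formulas were established by Georgiou, Rassoul-Agha and Sepp\"al\"ainen \cite{GRS}, building on \cite{RS,RSY13,RSY17}. One minimizes over centered cocycles and the other maximizes over invariant measures. Both require the potential $V$ to lie in a class $\cL$, defined in \eqref{classL} below. The standard sufficient conditions for this are that $V$ is bounded, or that the environment is i.i.d.\ and $V$ is local with $p>d$ absolute moments. The point-to-point measure formula of \cite{GRS} needs in addition a directed i.i.d.\ setting or a compact space of environments.

The formulas themselves make sense for any measurable $V$. This paper asks when they are true, and gives three answers.

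(i) In any ergodic environment, $V^-\in L^1$ is enough for the two formulas to agree, for a minimizing cocycle to exist, and for the formulas to give the point-to-point limit in probability at every interior velocity (Theorems \ref{th:dual} and \ref{th:pp}).

(ii) The formulas give the almost sure point-to-level limit if $\int_0^\infty\P(V^->t)^{1/d}\,dt<\infty$ (Theorem \ref{th:pl}). For $d\ge2$, every tail that violates this condition dominates a counterexample (Theorem \ref{th:sharp}).

(iii) For i.i.d.\ real vertex weights and $d\ge2$, all the formulas hold with no hypothesis on the distribution (Theorem \ref{th:iid}). A minimizing cocycle can fail to exist if $V^-\notin L^1$ (Example \ref{ex:nomin}).

\begin{example}
Consider the corner growth model. Let $\{\w_x\}_{x\in\Z^2}$ be i.i.d.\ with an arbitrary law on $\R$, and let paths start at $0$ and take steps $e_1,e_2$. By Theorem \ref{th:iid}, for every $h\in\R^2$, almost surely
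\begin{align*}
\lim_{n\to\infty}\frac1n\max_{x_{0,n}}\Bigl\{\sum_{k=0}^{n-1}\w_{x_k}+h\cdot x_n\Bigr\}
&=\inf_F\ \esssup_\w\ \max_{i=1,2}\{\w_0+h\cdot e_i+F(\w,0,e_i)\}\\
&=\sup_\mu E^\mu[\w_0+h\cdot z].
\end{align*}
Here $F$ runs over centered cocycles and $\mu$ over the admissible measures defined in Section \ref{sec:set}. The common value is never $-\infty$. It is finite exactly when $\int_0^\infty\P(\w_0>t)^{2/3}t^{1/3}\,dt<\infty$, whatever the lower tail. In \cite{GRS} these identities were obtained assuming $\E|\w_0|^p<\infty$ for some $p>2$.\tri
\end{example}

\noindent{\bf Overview of related literature.}
The cocycle formula descends from homogenization \cite{KRV} by way of \cite{Ros}. The separation argument in Section \ref{sec:pl} is a variant of the minimax method of those works. Existence of a minimizer for $V\in\cL$ and finite $\beta$ is due to \cite{RSY17}. Krishnan \cite{Kri} proved a cocycle formula for first-passage percolation with bounded weights, and Bates \cite{Bat} gave a formula of another kind for i.i.d.\ first-passage percolation. The closest successor of \cite{GRS} is the paper of Janjigian, Nurbavliyev and Rassoul-Agha \cite{JNR}, which treats paths of unrestricted length. In our sign convention it imposes a class $\cL$ condition on $V^-$, together with either an upper bound on $V$ or directedness, finite range of dependence and $p>d$ moments. Generalized Busemann functions are constructed in all dimensions in \cite{GJR}.

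Boivin and Derriennic \cite{BD} showed that $L^{d,1}$ is the optimal integrability condition in the pointwise ergodic theorem for cocycles. This underlies the shape theorems for stationary first-passage percolation \cite{Boi,Bjo}. Our Lemma \ref{lm:one} is a one-sided version of their theorem, and Theorem \ref{th:sharp} adapts their optimality statement to free energies.

For i.i.d.\ weights, existence of the limits under moment conditions goes back to \cite{Mar,Var}. In undirected models, the use of highly supercritical percolation to remove moment conditions is due to Cox and Durrett \cite{CD}; see also \cite{Kes,Mou}, and \cite{CK} for continuity of the time constant under truncation. Greedy lattice animals with arbitrary negative tail are treated in \cite{DGK}. For nonnegative weights, the exact condition for a finite time constant was found recently by Baslingker, Spivak and Vir\'ag \cite{BSV1,BSV2}, following \cite{GGN}. We use their result, quoted as Theorem \ref{th:BSV}, for directed models with weights unbounded above. The finiteness criterion in Theorem \ref{th:iid} is theirs; we add only that the lower tail and the choice of directed steps do not affect it.

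Some questions are left open. We do not construct correctors, that is, minimizers for which the essential supremum can be dropped. We do not treat boundary velocities, or potentials that depend on more than one future step.

\medskip\noindent{\bf Organization of the paper.}
Section \ref{sec:set} defines the formulas and proves the inequalities that hold for every potential. Section \ref{sec:pl} treats the point-to-level case and Section \ref{sec:pp} the point-to-point case, both in ergodic environments. Section \ref{sec:iid} treats i.i.d.\ environments. The appendix contains lemmas on cocycles and on percolation.

\medskip\noindent{\bf Notation and conventions.}
$\N=\{1,2,\dots\}$, $|x|$ is the $\ell^\infty$ norm, and $a^\pm=(\pm a)\vee0$. The constant $C$ may change from line to line. We set $1/\infty=0$ and $\sup\varnothing=-\infty$. When $\beta=\infty$, sums over paths are to be read as maxima. The classical ergodic theorems we use (Birkhoff, Wiener, Kingman, Kac) can be found in \cite{Kre}. Examples and remarks end with $\triangle$.

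\section{Free energy and the two formulas}\label{sec:set}

Let $\cR\subset\Z^d$ be a finite set of steps that generates $\Z^d$ as a group. This is no restriction, provided $d$ is understood as the rank of the group generated by $\cR$. Let $r=\max_{z\in\cR}|z|$, let $\cU$ be the convex hull of $\cR$, and fix linearly independent steps $u_1,\dots,u_d\in\cR$. A path is \emph{admissible} if its steps lie in $\cR$. Write $D_n$ for the set of endpoints of admissible $n$-step paths from $0$. Let $p$ be a strictly positive probability vector on $\cR$.

The probability space $(\Omega,\mathfrak S,\P)$ carries an ergodic measure-preserving action $\{T_x\}_{x\in\Z^d}$. A \emph{potential} is a measurable function $V:\Omega\times\cR\to\R$. Integrability conditions on $V$ are imposed for each $z$. For $h\in\R^d$ put $V_h(\w,z)=V(\w,z)+h\cdot z$. A function $W$ on $\Omega$ is in class $\cL$ if $W\in L^1(\P)$ and, for every nonzero $z\in\cR$,
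\begin{equation}\label{classL}
\lim_{\e\searrow0}\ \varlimsup_{n\to\infty}\ \max_{|x|\le n}\ \frac1n\sum_{0\le k\le\e n}|W(T_{x+kz}\w)|=0\qquad\P\text{-a.s.}
\end{equation}

Fix $\beta\in(0,\infty]$ throughout. For $a\in\R^\cR$ let
\[
\Phi(a)=\beta^{-1}\log\sum_{z\in\cR}p(z)e^{\beta a_z}\quad(\beta<\infty),\qquad \Phi(a)=\max_{z\in\cR}a_z\quad(\beta=\infty).
\]
Then $\Phi$ is convex and nondecreasing, and $\max_za_z-c_\beta\le\Phi(a)\le\max_z a_z$ with $c_\beta=-\beta^{-1}\log\min_zp(z)$. For $y-x\in D_n$ the point-to-point free energy is
\[
G_n(x,y)=\beta^{-1}\log\sum_{x_0=x,\,x_n=y}\ \prod_{k=1}^np(z_k)\,e^{\beta V(T_{x_{k-1}}\w,\,z_k)},\qquad z_k=x_k-x_{k-1}\in\cR .
\]
For $\beta=\infty$ it is the maximum of $\sum_kV(T_{x_{k-1}}\w,z_k)$ over the same paths. The point-to-level free energy $G_n(x)$ is defined in the same way with a free endpoint. We use three elementary facts. First, $G_{m+n}(x,w)\ge G_m(x,y)+G_n(y,w)$. Second, every admissible path satisfies $G_n(x_0,x_n)\ge\sum_kV(T_{x_{k-1}}\w,z_k)-c_\beta n$. Third, $0\le G_n(0)-\max_yG_n(0,y)\le C\log(n+1)$.

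A \emph{centered cocycle} is a family of integrable, mean zero random variables $F(x,y)=F(\w,x,y)$, $x,y\in\Z^d$, such that almost surely $F(x,y)+F(y,w)=F(x,w)$ and $F(T_w\w,x,y)=F(\w,x+w,y+w)$. The space of centered cocycles is $\cK_0$. Write $\Phi(V+F)$ for $\Phi$ evaluated at $(V(\w,z)+F(\w,0,z))_{z\in\cR}$. Induction on $n$ shows that
\begin{equation}\label{iterate}
\Phi(V+F)\le c\ \text{ a.s.}\quad\Longrightarrow\quad G_n(0,y)\le cn-F(0,y)\ \text{ a.s.\ for all $n$ and $y\in D_n$.}
\end{equation}

A probability measure $\mu(d\w,z)=\mu_0(d\w)q_z(\w)$ on $\Omega\times\cR$, with marginal $\mu_0$, is \emph{invariant} if $E^\mu[f(T_z\w)]=E^\mu[f(\w)]$ for all bounded measurable $f$. It is \emph{admissible} for $V$ if also $\mu_0\ll\P$ and $E^\mu[V^-]<\infty$. Its entropy $I(\mu)=E^\mu[\log(q_z/p(z))]$ is bounded, nonnegative and convex in $\mu$. The formulas of \cite{GRS} are the quantities
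\begin{align*}
\Lc(V)&=\inf_{F\in\cK_0}\ \P\text{-}\esssup\,\Phi(V+F), &
\Lm(V)&=\sup_{\mu\text{ admissible}}\{E^\mu[V]-\beta^{-1}I(\mu)\},\\
\Lc(V,\xi)&=\inf_{h\in\R^d}\{\Lc(V_h)-h\cdot\xi\}, &
\Lm(V,\xi)&=\sup_{\substack{\mu\text{ admissible}\\ E^\mu[z]=\xi}}\{E^\mu[V]-\beta^{-1}I(\mu)\}.
\end{align*}
The two statements under study are
\begin{equation}\tag{PL}\label{PL}
\lim_{n\to\infty}n^{-1}G_n(0)=\Lc(V)=\Lm(V)\qquad\P\text{-a.s.}
\end{equation}
and, whenever $x_n\in D_n$ and $x_n/n\to\xi\in\ri\cU$,
\begin{equation}\tag{PP}\label{PP}
\lim_{n\to\infty}n^{-1}G_n(0,x_n)=\Lc(V,\xi)=\Lm(V,\xi)\qquad\text{in $\P$-probability.}
\end{equation}
The value $+\infty$ is allowed in both.

An invariant $\mu$ defines a walk. Draw $\w$ from $\mu_0$, put $X_0=0$, and let the step $Z_{k+1}=X_{k+1}-X_k$ have law $q(T_{X_k}\w)$. Under the resulting law $Q^\mu$, the sequence $(T_{X_k}\w,Z_{k+1})_{k\ge0}$ is stationary with marginal $\mu$.

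\begin{lemma}\label{lm:gen}
Let $V$ be any potential, and let $\mu$ be invariant with $\mu_0\ll\P$.

{\rm(a)} For every $F\in\cK_0$, $F(0,X_n)/n\to0$ in $Q^\mu$-probability.

{\rm(b)} If $\mu$ is admissible, there is a random variable $Y$ with mean $E^\mu[V]-\beta^{-1}I(\mu)$ such that $Y\le\varliminf n^{-1}G_n(0,X_n)$ $Q^\mu$-a.s.

{\rm(c)} $\Lm(V)\le\Lc(V)$, and $\Lm(V)\le\varliminf n^{-1}G_n(0)$ $\P$-a.s.
\end{lemma}

\begin{proof}
(a) Let $\bar F_m=m^{-d-1}\sum_{|y|\le m}|F(0,y)|$. By Lemma \ref{lm:avg}, $\bar F_m\to0$ $\P$-a.s., hence also $\mu_0$-a.s. If $|x|\le m$, the cubes of radius $m$ about $0$ and $x$ share at least $m^d$ points $y$. Averaging $|F(0,x)|\le|F(0,y)|+|F(x,y)|$ over them gives
\[
|F(0,x)|\le m\bigl(\bar F_m(\w)+\bar F_m(T_x\w)\bigr).
\]
Take $m=rn$ and $x=X_n$, and recall that $\w$ and $T_{X_n}\w$ both have law $\mu_0$.

(b) Let $S_n$ be the sum of $V-\beta^{-1}\log(q/p)$ over the first $n$ steps of the walk. By Birkhoff's theorem $S_n/n$ converges to a variable $Y$ with the stated mean. If $\beta=\infty$, then $S_n\le G_n(0,X_n)$. If $\beta<\infty$, the conditional expectation of $\exp\beta(S_n-G_n(0,X_n))$ given $\w$ is at most $|D_n|$. So $S_n\le G_n(0,X_n)+o(n)$ a.s.\ by Borel--Cantelli.

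(c) If $\Phi(V+F)\le c$, then \eqref{iterate}, (a) and (b) give $Y\le c$. This proves the first claim. Let $\underline g=\varliminf n^{-1}G_n(0)$. Taking a first step $z$ shows that $\underline g\ge\underline g\circ T_z$. The two sides have the same law, so they are a.s.\ equal, and $\underline g$ is $\P$-a.s.\ constant. By (b), $Y$ is at most this constant.
\end{proof}

\section{The point-to-level formulas in an ergodic environment}\label{sec:pl}

\begin{theorem}\label{th:dual}
If $V^-\in L^1(\P)$, then $\Lc(V)=\Lm(V)\in(-\infty,\infty]$, and the infimum that defines $\Lc(V)$ is attained.
\end{theorem}

\begin{theorem}\label{th:pl}
Statement \eqref{PL} holds if $V^-\in\cL$, or if
\begin{equation}\label{lorentz}
\int_0^\infty\P\{V^-(\w,z)>t\}^{1/d}\,dt<\infty\qquad\text{for all }z\in\cR.
\end{equation}
\end{theorem}

Condition \eqref{lorentz} says that $V^-\in L^{d,1}$. It involves no mixing, and it holds if $V^-\in L^p$ for some $p>d$. In particular \eqref{PL} is true for every potential that is bounded below. The next theorem shows that \eqref{lorentz} cannot be weakened, even if $V^+$ is required to obey the same bound.

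\begin{theorem}\label{th:sharp}
Let $d\ge2$, and let $Y\ge0$ be a random variable with $\int_0^\infty P(Y>t)^{1/d}\,dt=\infty$. For any $\cR$, $p$ and $\beta$ there are an ergodic environment and an integrable potential such that $\P\{\max_z|V(\w,z)|>t\}\le P(Y>t)$ for all $t>0$ and
\[
\Lc(V)=\Lm(V)=0,\qquad \varlimsup_{n\to\infty}n^{-1}G_n(0)=\infty\quad\P\text{-a.s.}
\]
\end{theorem}

\begin{remark}
For this potential, Theorem \ref{th:pl} gives $\Lc(V\vee(-N))=\infty$ for every $N$. So Theorem \ref{th:dual} cannot be reduced to the bounded case by truncation.\tri
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:dual}]
The measure $\P\otimes p$ is admissible, so $c=\Lm(V)>-\infty$. In view of Lemma \ref{lm:gen}(c), it suffices to assume $c<\infty$ and find $F\in\cK_0$ with $\Phi(V+F)\le c$ a.s.

\emph{Step 1: approximate solutions.} Fix $k\in\N$ and put $U=V\wedge k$. In the Banach space $L^1(\P)^\cR$ consider the nonempty convex set $\mathcal A=\{f:\Phi(U+f)\le c\text{ a.s.}\}$ and the subspace $\mathcal N=\{(F(0,z))_{z\in\cR}:F\in\cK_0\}$. We claim that they are at distance zero.

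If not, the Hahn--Banach theorem gives $\rho\in L^\infty(\P)^\cR$ and $\eta>0$ such that
\[
\sum_z\E[\rho_z(f_z-g_z)]\le-\eta\qquad\text{for all }f\in\mathcal A,\ g\in\mathcal N.
\]
Then $\rho\ne0$ and $\rho$ annihilates $\mathcal N$. Also $\rho\ge0$, because $\mathcal A$ is stable under subtraction of nonnegative functions. Rescale so that $\mu(d\w,z)=\rho_z(\w)\P(d\w)$ is a probability measure. Testing against the cocycles $\varphi\circ T_y-\varphi\circ T_x$ with $\varphi$ bounded shows that $\mu$ is invariant. It is admissible because $\rho$ is bounded.

Let $q$ be the kernel of $\mu$, with $q=p$ where $\rho$ vanishes identically. For $0<t<1$ the function
\[
f_z=c-U(\cdot,z)+\beta^{-1}\log\frac{(1-t)q_z+tp(z)}{p(z)}
\]
belongs to $\mathcal A$. Hence $c-E^\mu[U]+\beta^{-1}(I(\mu)+\log(1-t))\le-\eta$. Letting $t\to0$ gives $\Lm(V)\ge c+\eta$, a contradiction.

\emph{Step 2: passing to the limit.} By Step 1 there are $F_k\in\cK_0$ and $e_k\ge0$ with $\E e_k\le2^{-k}$ and $\Phi(V\wedge k+F_k)\le c+e_k$ a.s. In particular
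\begin{equation}\label{dom}
F_k(0,z)\le c+c_\beta+V^-(\cdot,z)+\textstyle\sum_je_j .
\end{equation}
The right side is integrable and $F_k$ is centered, so $F_k(0,z)$ is bounded in $L^1$. By Koml\'os' theorem \cite{Kom}, the Ces\`aro means of some subsequence converge a.s., for each $z\in\cR$, to an integrable limit. Since $\cR$ generates $\Z^d$, they converge at all pairs $(x,y)$, and the limit $F'$ is additive and stationary.

Convexity of $\Phi$ and $e_k\to0$ give $\Phi(V\wedge j+F')\le c$ for every $j$. Hence $\Phi(V+F')\le c$. By \eqref{dom} and Fatou's lemma, $\E F'(0,z)\ge0$ for $z\in\cR$. So $F=F'-\E F'\in\cK_0$ satisfies $\Phi(V+F)\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pl}]
Either hypothesis implies $V^-\in L^1$. By Theorem \ref{th:dual} and Lemma \ref{lm:gen}(c), it remains to show $\varlimsup n^{-1}G_n(0)\le c$ when $c=\Lc(V)<\infty$. A minimizer $F$ satisfies
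\[
F(0,z)\le W:=|c|+c_\beta+\max_{z'}V^-(\cdot,z')\qquad(z\in\cR).
\]
By Lemma \ref{lm:one}, $\max_{y\in D_n}(-F(0,y))\le o(n)$ a.s. Now apply \eqref{iterate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
The potential will be the gradient of a superposition of sparse peaks. For $s>0$ let
\[
\phi(s)=s^{-1}\wedge\inf\{t\ge0:P(Y>t)^{1/d}\le s\}.
\]
This function is nonincreasing and vanishes for $s\ge1$. If $\phi(s)>t$, then $s<\theta(t):=P(Y>t)^{1/d}\wedge t^{-1}$. Moreover $\int_0^1\phi=\infty$. Indeed, the infimum alone has integral $\int_0^\infty P(Y>t)^{1/d}dt=\infty$. If it exceeds $1/s$ for arbitrarily small $s$, then each corresponding interval $[s/2,s]$ contributes at least $1/2$ to $\int\phi$.

Put $K_j=(2r+1)2^j$ and define
\[
\psi_j(y)=\frac1r\sum_{i>|y|}\phi(K_ji/n_j),\qquad y\in\Z^d,\ j\in\N .
\]
Since $\psi_j(0)/n_j\ge(rK_j)^{-1}\int_{K_j/n_j}^1\phi$, we can choose $n_j\in\N$ so large that $\psi_j(0)\ge jn_j$. The environment $\w=(\Xi_j)_{j\in\N}$ consists of independent random subsets of $\Z^d$, where $\Xi_j$ contains each site independently with probability $n_j^{-d}$. Let
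\[
\varphi(\w)=0\vee\sup_j\ \sup_{y\in\Xi_j}\psi_j(y),\qquad V(\w,z)=\varphi(T_z\w)-\varphi(\w).
\]
The support of $\psi_j$ has at most $(2n_j/K_j)^d$ points, so $\varphi<\infty$ a.s.

For $z\in\cR$ we have $|\psi_j(y-z)-\psi_j(y)|\le\phi\bigl(K_j(1\vee(|y|-r+1))/n_j\bigr)$. The right side exceeds $t$ for at most $((2r+1)n_j\theta(t)/K_j)^d$ sites $y$. A union bound gives
\[
\P\{\max_z|V(\w,z)|>t\}\le\sum_j2^{-jd}\theta(t)^d\le P(Y>t)\wedge t^{-d}.
\]
So $V$ is integrable. It has mean zero by the ergodic theorem, because $\varphi(T_{kz}\w)/k\to0$ in probability. The cocycle $\varphi\circ T_x-\varphi\circ T_y$ shows $\Lc(V)\le0$, and the measure $\P\otimes p$ shows $\Lm(V)\ge0$.

With probability at least $1-e^{-1}$, independently over $j$, the set $\Xi_j$ contains one of the $n_j^d$ points $\sum_ia_iu_i$ with $1\le a_i\le n_j$. In that case $G_n(0)\ge jn_j-\varphi(\w)-c_\beta n$ for some $1\le n\le dn_j$. Almost surely this happens for infinitely many $j$.
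\end{proof}

\section{Tilt-velocity duality and the point-to-point formulas}\label{sec:pp}

\begin{theorem}\label{th:pp}
If $V^-\in L^1(\P)$, then \eqref{PP} holds. When $\Lc(V,\xi)$ is finite, it is attained by a pair $(h,F)\in\R^d\times\cK_0$.
\end{theorem}

We deduce this from a criterion that will be used again in Section \ref{sec:iid}. It is convenient to index endpoints by step counts. For $\bn\in\Z_+^\cR$ put
\[
\|\bn\|=\sum_zn_z,\qquad x(\bn)=\sum_zn_zz,\qquad G(\bn)=G_{\|\bn\|}(0,x(\bn)).
\]
Then $G(\bn+\bn')\ge G(\bn)+G(\bn')\circ T_{x(\bn)}$. Call $\bn\ne0$ \emph{$\delta$-balanced} if $n_z\ge\delta\|\bn\|$ for all $z$, and \emph{central} if it is $1/(4|\cR|)$-balanced.

Call $\bm\in\N^\cR$ a \emph{ray} if $x(\bm)\ne0$, and let $\zeta(\bm)=x(\bm)/\|\bm\|$. The vectors $\bm/\|\bm\|$ of rays are dense among the positive probability vectors on $\cR$. Hence the convex hull of the points $\zeta(\bm)$ is $\ri\cU$.

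We will use the following rounding. Given $0<\e<1$ and $\bn$ with $\|\bn\|=n$, put $k=\lceil\e n\rceil$ and $m_z=\lfloor n_z/k\rfloor+2$. If $x(\bm)=0$, increase $m_z$ by one for a single nonzero $z$. Then $\bm$ belongs to a finite set of rays that depends only on $\e$, and
\begin{equation}\label{round}
k\le km_z-n_z\le3k\qquad\text{for all }z\in\cR .
\end{equation}

Consider two properties of a potential.
\begin{itemize}
\item[(H1)] For each $\delta>0$, the variables $G(\bn)^-/\|\bn\|$ with $\bn$ $\delta$-balanced form a tight family.
\item[(H2)] For each ray $\bm$, $G(k\bm)/(k\|\bm\|)$ converges in probability to a constant $\gamma(\bm)\in\R$.
\end{itemize}

\begin{proposition}\label{pr:pp}
Suppose that $\Lc(V_h)=\Lm(V_h)$ for all $h$, that $\Lm(V,\cdot)>-\infty$ on $\ri\cU$, and that $V\wedge K$ satisfies {\rm(H1)} and {\rm(H2)} for every $K\in\N$. Then \eqref{PP} holds, and the infimum over $h$ in $\Lc(V,\xi)$ is attained when it is finite.
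\end{proposition}

\begin{proof}
The function $\Lm(V,\cdot)$ is concave, and $\Lm(V_h)=\sup_{\zeta\in\cU}\{\Lm(V,\zeta)+h\cdot\zeta\}$. Thus $\Lm(V,\xi)\le\Lc(V,\xi)$. If $\Lm(V,\xi)$ is finite at $\xi\in\ri\cU$, there is a supergradient $-h$ at $\xi$, and this $h$ gives equality.

By \eqref{iterate} applied to $V_h$ and by Lemma \ref{lm:avg}, $n^{-1}G_n(0,x_n)$ is asymptotically at most $\Lc(V,\xi)$ in probability. It remains to show that it is asymptotically at least $\Lm(V,\xi)$. Since $\Lm(V\wedge K,\xi)\uparrow\Lm(V,\xi)$, we may assume that $V$ is bounded above and satisfies (H1) and (H2). Let $\Gamma=\sup_\bm\gamma(\bm)<\infty$.

\emph{Step 1.} For every $\eta>0$,
\begin{equation}\label{unif}
\lim_{n\to\infty}\ \max_{\|\bn\|=n}\P\{G(\bn)>(\Gamma+\eta)n\}=0 .
\end{equation}
Indeed, with $k$ and $\bm$ as in \eqref{round}, $G(\bn)\le G(k\bm)-G(k\bm-\bn)\circ T_{x(\bn)}$. The vector $k\bm-\bn$ is central and has at most $3|\cR|k$ steps. Apply (H2) to the finitely many rays and (H1) to the last term. Let $n\to\infty$ and then $\e\to0$.

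\emph{Step 2: $\Lm(V)\le\Gamma$.} Let $\mu$ be admissible, and let $\mathbf N_n$ be the step counts of the first $n$ steps of its walk. Put $k=\lceil\e n\rceil$, and let $\bn'$ be uniform on $\{k+1,\dots,2k\}^\cR$, independent of everything else. Then
\[
G_n(0,X_n)\le G(\mathbf N_n+\bn')-G(\bn')\circ T_{X_n}.
\]
Let $\mathcal B_n(\w)$ be the set of $\bn$ with $n\le\|\bn\|\le n+2|\cR|k$ and $G(\bn)>(\Gamma+\e)\|\bn\|$. Given $\w$ and the walk, $\mathbf N_n+\bn'$ lies in $\mathcal B_n$ with probability at most $|\mathcal B_n|/k^{|\cR|}$. By \eqref{unif} this ratio tends to $0$ in $\P$-probability, hence in $\mu_0$-probability.

Next, $T_{X_n}\w$ has law $\mu_0\ll\P$ and is independent of the central vector $\bn'$. So by (H1) the variables $k^{-1}G(\bn')^-\circ T_{X_n}$ are tight, uniformly in $n$ and $\e$. Letting $n\to\infty$ and then $\e\to0$, we find that the variable $Y$ of Lemma \ref{lm:gen}(b) is a.s.\ at most $\Gamma$.

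\emph{Step 3.} For $\xi\in\ri\cU$ let $\hat\gamma(\xi)$ be the supremum of $\sum_it_i\gamma(\bm_i)$ over finite convex combinations $\xi=\sum_it_i\zeta(\bm_i)$. This is a finite concave function. Let $-h$ be a supergradient at $\xi$. Step 2 applied to $V_h$ gives
\[
\Lm(V,\xi)+h\cdot\xi\le\Lm(V_h)\le\sup_\bm\{\gamma(\bm)+h\cdot\zeta(\bm)\}\le\hat\gamma(\xi)+h\cdot\xi .
\]
So, given $\e>0$, there is a combination $\xi=\sum_it_i\zeta(\bm_i)$ with $\sum_it_i\gamma(\bm_i)\ge\Lm(V,\xi)-\e$.

Concatenate the segments $k_i\bm_i$, where $k_i=\lfloor(1-\e)t_in/\|\bm_i\|\rfloor$. To reach $x_n$ we must then cover a displacement $x'=\e n\xi+o(n)$ in $n'=\e n+O(1)$ steps. Write $\xi=\sum_z\alpha_zz$ with a positive probability vector $\alpha$. The vector $(x',n')-\sum_z\lfloor\e n\alpha_z\rfloor(z,1)$ has size $o(n)$ and lies in the group generated by $\{(z,1):z\in\cR\}$. It is therefore an integer combination of these generators with coefficients $o(n)$. Hence for large $n$ we have $(x',n')=(x(\bn'),\|\bn'\|)$ with $\bn'$ $\delta$-balanced, where $\delta=\frac12\min_z\alpha_z$ does not depend on $\e$.

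By superadditivity and (H2), $n^{-1}G_n(0,x_n)$ is at least $(1-\e)(\Lm(V,\xi)-\e)$, minus a term that vanishes in probability, minus a shifted copy of $n^{-1}G(\bn')^-$. By (H1) the last term vanishes in probability as $n\to\infty$ and then $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pp}]
Theorem \ref{th:dual} gives $\Lc(V_h)=\Lm(V_h)$ with a minimizer. Product measures $\P\otimes\alpha$ show that $\Lm(V,\cdot)>-\infty$. For the potential $V\wedge K$, a fixed path gives $\E[G(\bn)^-]\le C\|\bn\|$, which implies (H1). By Kingman's theorem, $G(k\bm)/(k\|\bm\|)$ converges a.s.\ to a finite limit $\gamma$. Let $\mathbf e_z$ count a single step $z$. Then
\[
G((k+1)\bm)\ge G(\mathbf e_z)+G(k\bm)\circ T_z+G(\bm-\mathbf e_z)\circ T_{z+kx(\bm)} .
\]
The law of the last term does not depend on $k$, so $\gamma\ge\gamma\circ T_z$. By ergodicity $\gamma$ is constant, which is (H2).
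\end{proof}

\section{I.i.d.\ environments}\label{sec:iid}

In this section $d\ge2$, the coordinates of $\w=(\w_x)_{x\in\Z^d}$ are i.i.d., and $T_x$ is the shift. A potential is \emph{local} if it depends on finitely many coordinates. For a random variable $X\ge0$ let
\[
J_d(X)=\int_0^\infty\P(X>t)^{\frac2{d+1}}\,t^{\frac{d-1}{d+1}}\,dt .
\]

\begin{theorem}\label{th:iid}
Statements \eqref{PL} and \eqref{PP} hold, with values in $(-\infty,\infty]$, in each of the following cases.

{\rm(a)} $V(\w,z)=\w_0+h\cdot z$, where $\w_0$ has an arbitrary law on $\R$ and $h\in\R^d$.

{\rm(b)} $0\notin\cU$, $V$ is local, and $J_d(V^+(\cdot,z))<\infty$ for all $z\in\cR$.

\noindent In case {\rm(b)} the values are finite. In case {\rm(a)} they are finite if and only if either $0\notin\cU$ and $J_d(\w_0^+)<\infty$, or $0\in\cU$ and $\w_0$ is bounded above.
\end{theorem}

\begin{remark}
The theorem is false for $d=1$: take $\cR=\{1\}$ and Cauchy weights. Some hypothesis is needed for general local potentials. Let $V(\w,z)=\w_z-\w_0$ with $\w_0\ge0$, $\E\w_0<\infty$ and $\E\w_0^d=\infty$. Then $\Lc(V)=\Lm(V)=0$, while $\varlimsup n^{-1}G_n(0)=\infty$ by Borel--Cantelli.\tri
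\end{remark}

When $\E\w_0^-<\infty$, Theorem \ref{th:dual} supplies a minimizing cocycle. The next example shows that this hypothesis cannot be dropped. It uses the weak disorder measure of \cite[Example 7.7]{GRS}.

\begin{example}\label{ex:nomin}
Let $d\ge4$, $\cR=\{e_1,\dots,e_d\}$, $p$ uniform, $\beta=1$ and $V=\w_0\le0$. Assume $\E\w_0=-\infty$, and put $\lambda=\log\E e^{\w_0}$. If $\P(\w_0=0)$ is close to $1$, the martingale $e^{G_n(0)-n\lambda}$ is bounded in $L^2$ and has an a.s.\ positive limit $W$ \cite{Bol}. Thus $\Lc(V)=\lambda$ by Theorem \ref{th:iid}. The limit $\widetilde W$ of the corresponding backward martingale is positive and independent of $W$. Both have mean one, and
\[
W=\sum_zp(z)e^{\w_0-\lambda}\,W\circ T_z,\qquad \widetilde W=\sum_zp(z)e^{\w_{-z}-\lambda}\,\widetilde W\circ T_{-z}.
\]
Hence $\mu_0=W\widetilde W\,\P$ and $q_z=p(z)e^{\w_0-\lambda}(W\circ T_z)/W$ define an invariant measure $\mu$ that is equivalent to $\P\otimes p$.

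Suppose $F\in\cK_0$ is a minimizer, and let $f(\w,z)=F(0,z)-\log W(T_z\w)+\log W(\w)$. Then $\sum_zq_ze^{f(\cdot,z)}\le1$, so $f^+\in L^1(\mu)$. By Lemma \ref{lm:gen}(a) and stationarity, the averages of $f$ along the walk tend to $0$ in probability. Birkhoff's theorem gives $E^\mu f=0$. Then $E^\mu[e^f-1-f]\le0$, so $f=0$ a.s. It follows that $\Phi(V+F)=\lambda$ a.s., and therefore $\max_zF(0,z)\ge\lambda-\w_0$. This contradicts the integrability of $F$.\tri
\end{example}

The rest of the section proves Theorem \ref{th:iid}. Its main step is Proposition \ref{pr:cont}, which shows that truncation from below is harmless in an i.i.d.\ environment. We begin with a way to produce admissible measures from polymers. It does not use independence.

\begin{lemma}\label{lm:meas}
Let $V$ be bounded above, $m\ge1$, $x\in D_m$ and $\P(A)>0$. Fix $j\ge1$, and let $\tau$ be the $j$th return time to $A$ under $T_x$. Then
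\[
\Lm(V,x/m)\ge\frac{\E[G_{m\tau}(0,\tau x);A]}{m\,\E[\tau;A]} .
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Given $\w\in A$, sample a path $X_{0,m\tau}$ from $0$ to $\tau x$ with probability proportional to its term in the partition function. For $\beta=\infty$ take the first maximizing path in a fixed ordering. Write $E$ for the joint expectation and define $\mu$ by
\[
E^\mu[f]=\frac1{m\E[\tau;A]}\,E\Bigl[\,\sum_{i<m\tau}f(T_{X_i}\w,Z_{i+1});A\Bigr].
\]
The induced map $\w\mapsto T_{\tau x}\w$ preserves $\P$ on $A$, so $\mu$ is invariant by telescoping. Clearly $\mu_0\ll\P$ and $E^\mu[z]=x/m$.

Let $\pi_i$ be the conditional law of $Z_{i+1}$ given $\w$ and $X_{0,i}$, and let $H$ denote relative entropy. The chain rule for entropy gives
\[
G_{m\tau}(0,\tau x)=E\Bigl[\,\sum_{i<m\tau}\bigl(V(T_{X_i}\w,Z_{i+1})-\beta^{-1}H(\pi_i\,|\,p)\bigr)\Bigm|\w\Bigr].
\]
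The kernel of $\mu$ is a conditional average of the $\pi_i$. By Jensen's inequality, $E^\mu[V]-\beta^{-1}I(\mu)$ is at least the claimed ratio. Since $V$ is bounded above, this also shows $E^\mu[V^-]<\infty$.
\end{proof}

Now let $V$ be local. Fix $M>0$, and call a site $x$ \emph{closed} if $\min_zV(T_x\w,z)<-M$ and \emph{open} otherwise. An \emph{animal} is a finite subset of $\Z^d$ that is connected when sites at distance at most $2r$ are declared adjacent. For $0<\kappa<1$, a site is \emph{$(\kappa,M)$-good} if every animal $S$ that contains it has fewer than $\kappa|S|$ closed sites. Good sites are open.

There are at most $C^k$ animals of size $k$ through the origin. So if $\theta$ is the probability that a site is closed, finite range of dependence gives
\begin{equation}\label{animal}
\P\{\text{some animal $S\ni0$ of size $k$ has at least $\kappa k$ closed sites}\}\le(C\theta^{\kappa/C})^k .
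\end{equation}
In particular, for fixed $\kappa$, the probability that $0$ is good increases to $1$ as $M\to\infty$.

Lemma \ref{lm:conn} provides, for each $\delta>0$, a constant $\kappa(\delta)$ with the following property. If $\bn$ is $\delta$-balanced and both $x$ and $y=x+x(\bn)$ are $(\kappa(\delta),M)$-good, then an admissible $\|\bn\|$-step path of open sites joins $x$ to $y$. Consequently
\begin{equation}\label{cost}
G_{\|\bn\|}(x,y)\ge-(M+c_\beta)\|\bn\| .
\end{equation}
Put $\kappa_0=\kappa(1/(4|\cR|))$, the constant for central vectors.

\begin{lemma}\label{lm:ray}
Let $V$ be local and bounded above. Then {\rm(H1)} and {\rm(H2)} hold, and $\gamma(\bm)\le\Lm(V,\zeta(\bm))$ for each ray $\bm$. Moreover, for each $M$ that is large enough and each $\lambda>\Lm(V)$,
\begin{equation}\label{shape}
R:=\sup\{G_n(0,y)-\lambda n:\ n\ge1,\ y\in D_n\text{ is $(\kappa_0,M)$-good}\}<\infty\quad\text{a.s.}
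\end{equation}
\end{lemma}

\begin{proof}
Property (H1) follows from \eqref{cost}. Fix a ray $\bm$, and put $v=x(\bm)$ and $m=\|\bm\|$. Let $A_{M'}$ be the event that $0$ is $(\kappa(1/m),M')$-good, for $M'$ so large that this has positive probability. The shift $T_v$ is ergodic, and so is the induced map on $A_{M'}$. Let $\tau_j$ be the return times.

The sequence $G(\tau_j\bm)$ is superadditive under the induced map. It is integrable by \eqref{cost} and Kac's lemma. By Kingman's theorem, a.s.\ on $A_{M'}$,
\[
\frac{G(\tau_j\bm)}{m\tau_j}\longrightarrow\gamma(\bm):=\sup_j\frac{\E[G(\tau_j\bm);A_{M'}]}{m\E[\tau_j;A_{M'}]} .
\]
Lemma \ref{lm:meas} gives $\gamma(\bm)\le\Lm(V,\zeta(\bm))$. The events $A_{M'}$ increase to a set of full measure, so $\gamma(\bm)$ does not depend on $M'$. For the same reason, for a.e.\ $\w$ and every $M'$, $G(k\bm)/(km)\to\gamma(\bm)$ along those $k$ with $T_{kv}\w\in A_{M'}$. This implies (H2).

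To prove \eqref{shape}, let $M$ be such that $(\kappa_0,M)$-good sites have positive density. Let $y=x(\bn)$ be such a site, with $\|\bn\|=n$, and take $k$ and $\bm$ from \eqref{round}. For large $M'$, the event that $A_{M'}$ occurs and $0$ is $(\kappa_0,M)$-good has positive probability. By the ergodic theorem, for all large $n$ there is a $k'\in[k,k+k/m]$ such that $T_{k'v}\w$ lies in this event. All coordinates of $k'\bm-\bn$ lie in $[k,4k]$, so this vector is central. By \eqref{cost},
\[
G_n(0,y)\le G(k'\bm)+Ck\le\Lm(V)n+C\e n+o(n),
\]
where $C$ does not depend on $\e$. The error is uniform in $y$ because only finitely many rays occur. Now take $\e$ small.
\end{proof}

\begin{proposition}\label{pr:cont}
Let $V$ be local and bounded above, and write $G^N$ for the free energy of $V\vee(-N)$. Suppose that for each $\lambda>\Lm(V)$ there is a constant $C_\lambda$ such that, for all large $N$, almost surely
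\begin{equation}\label{apriori}
G^N_n(x,y)\le\lambda n+C_\lambda|y-x|\qquad\text{for all $n$, $x$ and $y\in x+D_n$.}
\end{equation}
Then $\lim_{N\to\infty}\Lc(V\vee(-N))\le\Lm(V)$.
\end{proposition}

\begin{proof}
Note that $\Lm(V)$ is finite by Lemma \ref{lm:ray}. Fix $\lambda>\Lm(V)$. Fix $M$ large enough for \eqref{shape} and for Lemma \ref{lm:hit} with $\kappa=\kappa_0$. In this proof, good means $(\kappa_0,M)$-good. Constants may depend on $\lambda$ and $M$ but not on $\delta$, $\e$, $L$ or $N$. Since $G\le G^N$, the bound \eqref{apriori} holds for $G$ too.

\emph{Step 1: an estimate for one block.} We show that for every $\e>0$,
\begin{equation}\label{block}
\lim_{L\to\infty}\P\Bigl\{\max_{|x|\le L}G_L(x)>(\lambda+\e)L\Bigr\}=0 .
\end{equation}
By a union bound it suffices to prove this with the maximum restricted to $|x|\le\delta L$, for some $\delta=\delta(\e)\in(0,1)$.

Because $\cR$ generates $\Z^d$, every $w\in\Z^d$ with $|w|\le3\delta L$ can be written as $\sum_zc_zz$ with integers $|c_z|\le C_1\delta L$. Put $j=\lceil2C_1\delta L\rceil$ and $v_0=\sum_{z\in\cR}z$. Given $\eta>0$, choose $\ell$ so that a cube of radius $\ell$ contains a good site with probability at least $1-\eta$. By \eqref{shape} and stationarity, with probability at least $1-\eta-o(1)$ there is a good site $x_0$ with $|x_0+jv_0|\le\ell$ and $R\circ T_{x_0}\le\delta L$.

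If $|x'|\le2\delta L$ and $L$ is large, then $x'-x_0=\sum_z(j+c_z)z$, and the counts $j+c_z\in[j/2,3j/2]$ form a central vector. So \eqref{cost} lets us reach any good $x'$ with $|x'|\le2\delta L$ from $x_0$, in at most $C\delta L$ steps and at cost at most $C\delta L$. Superadditivity then gives
\begin{equation}\label{middle}
G_n(x',y)\le\lambda n+C\delta L\qquad\text{for all $n\ge0$ and all good $x',y$ with $|x'|\le2\delta L$.}
\end{equation}

By Lemma \ref{lm:hit}, with probability $1-o(1)$ every animal that has no good site and meets the cube of radius $(r+1)L$ about $0$ has diameter at most $\delta L-r$. On this event, consider an $L$-step path that starts at $|x|\le\delta L$. If it has no good site, its displacement is at most $\delta L$. Otherwise cut it at its first and last good sites. The initial and final pieces have displacement at most $\delta L$.

Bound the pieces of small displacement by \eqref{apriori} and the middle piece by \eqref{middle}. The number of choices for the cutting times, the cutting sites and the endpoint is polynomial in $L$. Hence $G_L(x)\le\lambda L+C\delta L+C\log L$ for all $|x|\le\delta L$. Choose $\delta$ with $C\delta<\e/2$, and let $L\to\infty$ and then $\eta\to0$. This proves \eqref{block}.

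\emph{Step 2: coarse graining.} Fix $\e>0$. Call $b\in\Z^d$ \emph{bad} if $G^N_L(x)>(\lambda+\e)L$ for some $x$ in the cube $Lb+\{0,\dots,L-1\}^d$. By \eqref{block}, we can make the probability that $b$ is bad as small as we like by taking first $L$ and then $N$ large. The range of dependence of these events is bounded uniformly in $L$ and $N$. So by the bound \eqref{animal} and Borel--Cantelli, we can choose $L\ge1/\e$ and $N$ so that the following holds a.s.\ for all large $k$: every animal that contains $0$ and has at most $k+1$ sites contains at most $\e k$ bad sites.

Given a path of length $kL$ from $0$, let $b_i$ be the index of the cube that it occupies at time $iL$. There are at most $(2r+1)^{dk}$ possible sequences $(b_0,\dots,b_k)$, and each has an animal as its range. Fix one sequence and cut the time interval into pieces as follows, starting from $i=0$.
\begin{itemize}
\item If $b_i$ is not bad, the next piece is $[iL,(i+1)L]$. Its free energy is at most $(\lambda+\e)L$.
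\item If $b_i$ is bad, let $i'<k$ be the last index with $b_{i'}=b_i$. The next piece is $[iL,(i'+1)L]$. Its displacement is at most $(r+1)L$, so by \eqref{apriori} its free energy is at most $\lambda$ times its length plus $CL$.
\end{itemize}
Each bad site starts at most one piece. Summing over the sequences gives
\[
G^N_{kL}(0)\le(\lambda+\e)kL+C\e kL+Ck .
\]
By Theorem \ref{th:pl}, $\Lc(V\vee(-N))\le\lambda+C\e$. Let $\e\to0$ and $\lambda\to\Lm(V)$.
\end{proof}

For weights that are unbounded above we use the following result.

\begin{theorem}[{\cite[Theorem 4]{BSV1}, \cite[Theorem 1]{BSV2}}]\label{th:BSV}
Let $d\ge2$, and place i.i.d.\ copies of $X\ge0$ on $\Z^d$. Let $L_n$ be the largest weight of a path with steps $e_1,\dots,e_d$ between opposite corners of $\{1,\dots,n\}^d$. Let $N_n$ be the largest weight of a nearest-neighbor connected set of $n$ sites containing $0$. There are constants $0<c_d<C_d<\infty$ such that
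\[
\lim_{n\to\infty}n^{-1}\E L_n\ge c_dJ_d(X)^{\frac{d+1}{2d}},\qquad \varlimsup_{n\to\infty}n^{-1}\E N_n\le C_dJ_d(X)^{\frac{d+1}{2d}} .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:iid}]
By Theorem \ref{th:pl}, both $\varlimsup n^{-1}G_n(0)$ and $\Lc(V)$ are at most $\Lc(V\vee(-N))$ for every $N$. In view of Lemma \ref{lm:gen}(c), statement \eqref{PL} follows once we show
\begin{equation}\label{goal}
\lim_{N\to\infty}\Lc(V\vee(-N))\le\Lm(V).
\end{equation}

\emph{Case {\rm(b)}.} Since $0\notin\cU$, an admissible $n$-step path from $x$ to $y$ is self-avoiding and satisfies $n\le C|y-x|$. So \eqref{apriori} holds for $V\wedge K$, and Proposition \ref{pr:cont} applies to this potential. Let $W_K=\max_z(V(\cdot,z)-K)^+$. Then
\[
V\vee(-N)\le(V\wedge K)\vee(-N)+W_K .
\]
For large $\ell$, the variables $W_K\circ T_x$ are i.i.d.\ on each coset of $\ell\Z^d$. The sites that an $n$-step path visits in one coset lie, after rescaling, in a nearest-neighbor connected set of size $Cn$ containing $0$. Theorems \ref{th:BSV} and \ref{th:pl} and Fatou's lemma therefore give
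\[
\lim_{N\to\infty}\Lc(V\vee(-N))\le\Lm(V\wedge K)+CJ_d(W_K)^{\frac{d+1}{2d}}<\infty .
\]
As $K\to\infty$, $J_d(W_K)\to0$ by dominated convergence. This proves \eqref{goal} and finiteness. It also covers case (a) when $0\notin\cU$ and $J_d(\w_0^+)<\infty$.

\emph{Case {\rm(a)} with $0\in\cU$.} Let $K=\esssup\w_0$, and let $p^{(m)}$ be the $m$-step transition function of $p$. Put
\[
\chi=\sup_{m\ge1:\,0\in D_m}(\beta m)^{-1}\log p^{(m)}(0)=\inf_{h'\in\R^d}\Phi\bigl((h'\cdot z)_{z\in\cR}\bigr).
\]
For $\beta=\infty$ both expressions vanish. For $\beta<\infty$, Stirling's formula and convex duality show that both equal $-\beta^{-1}\min H(\alpha\,|\,p)$, where $\alpha$ runs over mean zero probability vectors on $\cR$.

Let $a<K$ and $0\in D_m$. Apply Lemma \ref{lm:meas} to the potential $\w_0\wedge a+h\cdot z$, with $x=0$ and $A=\{\w_y>a\text{ for all }|y|\le rm\}$. Optimizing over $a$ and $m$ gives $\Lm(V)\ge K+\chi$. If $K=\infty$, we are done. Otherwise, given $\lambda>\Lm(V)$, choose $h'$ with $K+\Phi((h'\cdot z)_z)\le\lambda$. For large $N$ we have $V\vee(-N)\le K+h\cdot z$, and hence
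\[
G^N_n(x,y)\le\lambda n+(h-h')\cdot(y-x).
\]
This is \eqref{apriori}, so Proposition \ref{pr:cont} gives \eqref{goal}. The value is finite because $V$ is bounded above.

\emph{Case {\rm(a)} with $0\notin\cU$ and $J_d(\w_0^+)=\infty$.} We show that $\Lm(V)=\infty$. Choose central vectors $\bm_1,\dots,\bm_d$ whose displacements $v_i=x(\bm_i)$ are linearly independent. For instance, one can take $\bm_i=t\mathbf 1+\mathbf e_{u_i}$ with a suitable $t\in\{1,2\}$. Put $v=\sum_iv_i$ and $m=\sum_i\|\bm_i\|$.

Let $M>\max_z|h\cdot z|$, so that closed sites have negative weight. Given the field $(\w_x^+)_x$, sites are closed independently. Each conditional probability is at most $\P(0\text{ is closed})/\P(\w_0\le0)$, or is zero if $\P(\w_0\le0)=0$. By \eqref{animal} we can fix $M$ so that each site is $(\kappa_0,M)$-good with conditional probability at least $5/6$. Let $A$ be the event that $0$ is good.

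Fix $k$ and $K$. Let $\pi$ be a path from $0$ to $kv$ with steps $v_1,\dots,v_d$ that maximizes $\sum_{y\in\pi\setminus\{kv\}}\w_y^+\wedge K$, chosen as a function of $(\w_x^+)_x$. Call the maximum $L_k^K$. Let $G$ now denote the free energy of $\w_0\wedge K+h\cdot z$, and let $\tau$ be the first return time to $A$ under $T_{kv}$. Sums of central vectors are central, so consecutive good sites of $\pi$ are joined by open paths. Therefore on $A$,
\[
G_{km\tau}(0,\tau kv)\ge\mathbf 1\{\tau=1\}\sum_{y\in\pi\setminus\{kv\},\ y\text{ good}}\w_y^+\wedge K\;-\;(M+c_\beta)km\tau .
\]
For each $y\in\pi$, the three sites $0$, $y$, $kv$ are all good with conditional probability at least $1/2$. Also $\E[\tau;A]\le1$ by Kac's lemma. So Lemma \ref{lm:meas} gives
\[
\Lm(V)\ge\frac{\E L_k^K}{2km}-M-c_\beta .
\]
Let $K\to\infty$ and then $k\to\infty$. By Theorem \ref{th:BSV} the right side tends to $\infty$.

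\emph{Point-to-point limits.} Both classes of potentials are stable under $V\mapsto V_h$, so $\Lc(V_h)=\Lm(V_h)$ for all $h$. Lemma \ref{lm:ray} gives (H1) and (H2) for $V\wedge K$. It also shows that $\Lm(V,\cdot)>-\infty$ at each $\zeta(\bm)$, and hence on $\ri\cU$ by concavity. Proposition \ref{pr:pp} now yields \eqref{PP}. Finally, $\Lm(V,\xi)\le\Lm(V)$. Conversely, a supergradient at $\xi\in\ri\cU$ shows that $\Lm(V)$ is finite if $\Lm(V,\xi)$ is.
\end{proof}

\appendix
\section{Auxiliary lemmas}

For $x\in\Z^d$ fix a nearest-neighbor path $\sigma_x$ from $0$ to $x$ that is monotone in each coordinate and stays within a bounded distance of the segment $[0,x]$. If $w\in\sigma_x$, then $x$ lies in a cone of aperture $C/(1+|w|)$ around $w$. Hence for any $f\ge0$ on $\Z^d$,
\begin{equation}\label{riesz}
n^{-d}\sum_{|x|\le n}\ \sum_{w\in\sigma_x}f(w)\le C\sum_{|w|\le n}f(w)(1+|w|)^{1-d}.
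\end{equation}

\begin{lemma}\label{lm:avg}
If $F\in\cK_0$, then $\E|F(0,x)|=o(|x|)$ as $|x|\to\infty$, and $n^{-d-1}\sum_{|x|\le n}|F(0,x)|\to0$ a.s.
\end{lemma}

\begin{proof}
Let $\psi$ be the average of $F(0,y)$ over $|y|\le m$. The cocycle $F'(0,x)=F(0,x)+\psi\circ T_x-\psi$ equals the average of $F(y,y+x)$ over $|y|\le m$. Put $f=\sum_{i}(|F'(0,e_i)|+|F'(0,-e_i)|)$. By the mean ergodic theorem, $\E f\to0$ as $m\to\infty$. The first claim follows from $\E|F(0,x)|\le2\E|\psi|+d|x|\,\E f$.

For the second, the terms involving $\psi$ contribute $O(1/n)$ by the pointwise ergodic theorem. Also $|F'(0,x)|\le\sum_{w\in\sigma_x}f(T_w\w)$. Apply \eqref{riesz}, split the resulting sum into dyadic shells, and use the pointwise ergodic theorem on each cube. The upper limit in question is then at most $C\,\E f$. Let $m\to\infty$.
\end{proof}

\begin{lemma}\label{lm:one}
Let $F\in\cK_0$ and $W\ge0$ satisfy $F(0,z)\le W$ a.s.\ for all $z\in\cR$. If $W\in\cL$ or $\int_0^\infty\P(W>t)^{1/d}\,dt<\infty$, then a.s.\ $\varlimsup_n n^{-1}\max_{x\in D_n}(-F(0,x))\le0$.
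\end{lemma}

\begin{proof}
For $W\in\cL$, \cite[Theorem A.1]{GRS} gives $\max_{x\in D_n}|F(0,x)|=o(n)$ a.s. Assume the integral condition. Write $Ua=\sum_ia_iu_i$, and let $k=\lceil\e n\rceil$ with $0<\e<1$. For $a\in\{1,\dots,k\}^d$ the path $x+U\sigma_a$ is admissible, so
\[
-F(0,x)\le|F(0,x+Ua)|+\sum_{w\in\sigma_a}W(T_{x+Uw}\w).
\]
Average over $a$. The first term contributes $o(n)$, uniformly in $x\in D_n$, by Lemma \ref{lm:avg}. By \eqref{riesz}, the second contributes at most $C\sum_{|w|\le k}W(T_{x+Uw}\w)(1+|w|)^{1-d}$.

The sum of $(1+|w|)^{1-d}$ over any $j$ sites is at most $Cj^{1/d}$. Writing $W\le K+\int_K^\infty\mathbf 1\{W>t\}\,dt$, we see that the second contribution is at most
\[
CKk+Cn\int_K^\infty s_n(t)^{1/d}\,dt,\qquad s_n(t)=n^{-d}\,\#\{|y|\le Cn:W(T_y\w)>t\}.
\]
If $d=1$, the integral converges to $C\,\E(W-K)^+$ by the ergodic theorem. If $d\ge2$, let $s^*(t)=\sup_ns_n(t)$. Wiener's maximal inequality gives $\P(s^*(t)>u)\le C\P(W>t)/u$. Hence $\E[s^*(t)^{1/d}]\le C\P(W>t)^{1/d}$, and $\int_0^\infty s^*(t)^{1/d}\,dt<\infty$ a.s. In both cases, let $n\to\infty$, then $\e\to0$, and then $K\to\infty$.
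\end{proof}

The last two lemmas use the terminology of Section \ref{sec:iid}. The first is deterministic. It is a form of the contour argument for oriented percolation \cite{Dur}.

\begin{lemma}\label{lm:conn}
Let $d\ge2$. For each $\delta>0$ there is a $\kappa=\kappa(\delta)\in(0,1)$ with this property. If $\bn$ is $\delta$-balanced and $x$ and $y=x+x(\bn)$ are $(\kappa,M)$-good, then an admissible $\|\bn\|$-step path of open sites joins $x$ to $y$.
\end{lemma}

\begin{proof}
Any zero steps can be taken at $x$. Split the nonzero steps into those parallel to $u_1$ and the rest. Both classes are nonempty. Let $\pi'$ and $\pi''$ be paths from $0$ that use the two classes respectively, taking the $n_z$ copies of each step $z$ consecutively. Their lengths satisfy $a,b\ge\delta(a+b)$.

Map $Q=\{0,\dots,a\}\times\{0,\dots,b\}$ into $\Z^d$ by $\Pi(i,j)=x+\pi'_i+\pi''_j$. This map is injective on each product of two straight pieces, so it is at most $|\cR|^2$-to-one. It sends up-right paths to admissible paths, and $\ell^\infty$-connected sets to animals. Call a site of $Q$ closed if its image is closed.

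Suppose that $(a,b)$ is not in the set $\mathcal C$ of sites that can be reached from $(0,0)$ by open up-right paths in $Q$. By planar duality there is a self-avoiding dual path from the left or top side of $Q$ to the bottom or right side, each edge of which has a site of $\mathcal C$ on its right and a site of $Q\setminus\mathcal C$ on its left. The site on the left of an eastward or southward edge is closed. If there are $k$ such edges, the left sites therefore include at least $k/2$ closed ones.

Let $s$ and $t$ be the net eastward and southward displacements of the dual path. Then $s,t\le k$, and the path has length $2k-s-t$. If it runs from left to bottom or from top to right, then $s,t>0$. In this case its length is at most $2k$, and it starts within distance $k$ of $(0,0)$ or $(a,b)$. If it joins opposite sides, then $k\ge a\wedge b\ge\delta(a+b)$.

In all cases $k\ge1$, and the left sites extend to an $\ell^\infty$-connected subset of $Q$ that has size at most $Ck/\delta$ and contains $(0,0)$ or $(a,b)$. Its image is an animal that contains $x$ or $y$ and has at least $k/(2|\cR|^2)$ closed sites. For small $\kappa$ this contradicts the goodness of $x$ and $y$.
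\end{proof}

\begin{lemma}\label{lm:hit}
Let $V$ be local in an i.i.d.\ environment, and fix $\kappa$. For all large $M$, the probability that $0$ lies in an animal of diameter at least $D$ with no $(\kappa,M)$-good site decays exponentially in $D$.
\end{lemma}

\begin{proof}
Let $S$ be such an animal. Each $x\in S$ lies in an animal $S_x$ with at least $\kappa|S_x|$ closed sites. Choose greedily, in order of decreasing size, a maximal disjoint subfamily $\{S_{x_i}\}$. The cubes of radius $4r|S_{x_i}|$ about the points $x_i$ cover $S$.

Since $S$ is an animal, there is a chain of distinct cubes from this cover, consecutive ones within distance $2r$, that leads from $0$ to a site at distance at least $D/2$. Let $s$ be the sum of the sizes $|S_{x_i}|$ along the chain. Then $s\ge D/C$. Join $0$ and the successive centers by lattice paths, and add the corresponding sets $S_{x_i}$. The result is an animal through $0$ whose size is between $s$ and $Cs$ and which has at least $\kappa s$ closed sites. Apply \eqref{animal} with $\kappa/C$ in place of $\kappa$, and sum over sizes at least $D/C$.
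\end{proof}

\end{document}
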